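\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bS}{\mathbb S}
\newcommand{\pv}{\operatorname{pv}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Peskin problem with arbitrary contrast and stretching]{The Peskin Problem with Arbitrary Viscosity Contrast and Arbitrary Stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}

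\begin{abstract}
We study a closed Hookean string that separates two planar Stokes fluids. Garc\'ia-Ju\'arez, Mori and Strain proved global well-posedness in a ball of the critical Wiener space, whose radius tends to zero as the viscosity contrast $A_\mu$ tends to $\pm1$. We obtain one larger explicit radius for all $A_\mu\in[-1,1]$. We then remove the size condition on the stretching: if the shape of the string is close to a circle in a critical Besov norm, the solution is global however the material is distributed along it. This threshold is also independent of $A_\mu$. Local well-posedness holds for all arc-chord data in the Wiener space. Finally, for $A_\mu=\pm1$ we construct analytic strings that form a cusp in finite time, so on the closed range of contrasts some condition on the shape is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

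The state of an elastic string immersed in a viscous fluid consists of its shape and of the way it is stretched. In equilibrium the shape is a circle and the stretching is uniform. For two different viscosities, the existing global theory needs both to be very near equilibrium, and nearer still as the contrast grows. We show that it suffices to control the shape, uniformly in the contrast.

\subsection{Formulation}
Identify $\mathbb R^2$ with $\mathbb C$. The string $\Gamma$ is parametrized counterclockwise by $X(s,t)$, where $s\in\bS=\mathbb R/2\pi\mathbb Z$ is the material coordinate. Its interior $\Omega_1$ and exterior $\Omega_2$ contain fluids of viscosities $\mu_1$ and $\mu_2$. Let $\mathbb Du$ be the symmetric gradient, $\Sigma=2\mu_j\mathbb Du-pI$ the stress, $n$ the outward normal, and $[\cdot]$ the interior minus the exterior trace. The Peskin problem is
\begin{equation}\label{pde}
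\begin{gathered}
\nabla\cdot\Sigma=0,\quad \nabla\cdot u=0\quad\text{in }\Omega_1\cup\Omega_2,\qquad u\to0\text{ at infinity},\\
[u]=0,\qquad [\Sigma n]\,|X_s|=k_0X_{ss},\qquad X_t=u(X).
\end{gathered}
\end{equation}
We choose the unit of time so that $k_0=2(\mu_1+\mu_2)$. The only remaining parameter is
\[
A=A_\mu=\frac{\mu_2-\mu_1}{\mu_1+\mu_2}\in[-1,1].
\]
If $\mu_j=0$, then $\Omega_j$ carries only a spatially uniform pressure, and the enclosed area is still conserved. Thus $A=1$ is an inviscid bubble and $A=-1$ is a viscous drop. The velocity of a drop is determined up to a rigid motion, which we fix by $\int X_t\,ds=0$ and $\int\Im(\bar XX_t)\,ds=0$.

Write $u$ also for the velocity on $\Gamma$, and put $x=X(s)-X(s_*)$. The reciprocal identity for Stokes flow \cite{Poz} gives
\begin{equation}\label{bie}
u+AKu=U,\qquad \int_\Gamma u\cdot n=0,
\end{equation}
with the single and double layer potentials
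\begin{align*}
U(s)&=\frac1{2\pi}\int_\bS\Big(-\log|x|^2\,X_{ss}(s_*)+\frac{x}{\bar x}\,\overline{X_{ss}(s_*)}\Big)ds_*,\\
Ku(s)&=\frac1\pi\pv\int_\bS\Big(u(s_*)+\frac{x}{\bar x}\,\overline{u(s_*)}\Big)\partial_{s_*}\arg x\,ds_*.
\end{align*}
Smooth solutions satisfy
\begin{equation}\label{energy}
\frac{k_0}2\frac d{dt}\int_\bS|X_s|^2ds=-\int_{\mathbb R^2}2\mu|\mathbb Du|^2,
\end{equation}
where $\mu=\mu_j$ in $\Omega_j$.

\subsection{Critical Regularity and Earlier Work}
The scaling $X\mapsto\lambda^{-1}X(\lambda s,\lambda t)$ makes the Lipschitz class critical, together with the Wiener space $\cF^{1,1}$ and the Besov space $B^{3/2}_{2,1}$.

For equal viscosities, local well-posedness and stability of circles in subcritical spaces are due to Lin and Tong \cite{LT} and to Mori, Rodenberg and Spirn \cite{MRS}. Critical theories were developed in \cite{CN,CS,GH,CHN}, and in three dimensions in \cite{GHKMZ}. Tong \cite{Tong} solved the purely tangential problem for large data. Tong and Wei \cite{TW} then proved global existence for $A=0$ and data in the little H\"older space $h^{1,\alpha}$, under the sole further condition
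\[
\Big|\arg\frac{X_s(s)X_s(s_*)}{(X(s)-X(s_*))^2}\Big|<\frac\pi4,
\]
which does not involve the stretching. The idea of controlling the shape under an arbitrary tension is theirs. Their maximum principles use the explicit velocity formula for $A=0$.

For $A\ne0$, the only global result we know is that of Garc\'ia-Ju\'arez, Mori and Strain \cite{GMS}, who brought the Wiener algebra method of \cite{CCGS} to this problem. They assume $|A|<1$ and that a string of area $\pi$ lies within $k(A)$ of a uniformly stretched circle in $\dot\cF^{1,1}$. Here $k(A)$ is at best about $10^{-3}$, and $k(A)\to0$ as $A\to\pm1$. They leave open the local theory for large data in $\cF^{1,1}$ and the cases $A=\pm1$.

At the endpoints we use the conformal mapping method for capillary Stokes flow \cite{Hop,Ric,TV} and moments of the kind introduced in \cite{CHK}. Cusps on surfactant-laden bubbles in an imposed straining flow were studied in \cite{Sie}. Our examples have no imposed flow.

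\subsection{Notation and Function Spaces}
We write $\zeta=e^{i\theta}$ and $\zeta_*=e^{i\theta_*}$, and $\partial$, $\partial_*$ for the derivatives in $\theta$, $\theta_*$. Fourier coefficients are $\hat h_k$ on $\bS$ and $\hat F_{jl}$ on $\bS\times\bS$. On either domain, $\cA$ is the algebra of functions with summable coefficients. Set
\[
\|h\|_r=\sum_k|k|^r|\hat h_k|,\qquad \|h\|_{\cF^{r,1}}=|\hat h_0|+\|h\|_r\qquad(r=1,2),
\]
\[
\|h\|_{B^{3/2}_{2,1}}=|\hat h_0|+\sum_{i\ge0}2^{3i/2}\Big(\sum_{2^i\le|k|<2^{i+1}}|\hat h_k|^2\Big)^{1/2}.
\]
The Hilbert transform $\cH$ has symbol $-i\operatorname{sgn}k$, and $\Lambda=\cH\partial$. The operator $\Lambda^{-1}$ annihilates constants. Let $\cO$ be the set of counterclockwise $X\in\cF^{1,1}$ that satisfy the arc-chord condition
\[
|X|_*=\inf_{s\ne s_*}\frac{|X(s)-X(s_*)|}{|e^{is}-e^{is_*}|}>0.
\]
Constants implied by $\lesssim$ are universal unless stated otherwise.

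\subsection{Main Results}

\begin{defn}
A strong solution on $[0,T]$ is a function $X\in C([0,T];\cO)\cap L^1(0,T;\cF^{2,1})$ with $X_t=u$, where $u$ solves \eqref{bie} and is normalized as above when $A=-1$.
\end{defn}

\begin{thm}[Main result]\label{main}
Let $A\in[-1,1]$.

\textup{(a)} Let $X_0=c_0+a_0(e^{is}+Y_0)$, where $a_0\ne0$, the Fourier modes $0$ and $1$ of $Y_0$ vanish, and
\[
\delta_0=\|Y_0\|_1<\frac1{40}.
\]
There is a unique global strong solution. Decompose it in the same way as $X=c(t)+a(t)(e^{is}+Y)$. For $0<\nu<1-33\delta_0$ and $t\ge0$,
\begin{equation}\label{balance}
\sum_n|n|e^{\nu t|n-1|}|\hat Y_n(t)|+(1-33\delta_0-\nu)\int_0^t\sum_n|n||n-1|e^{\nu\tau|n-1|}|\hat Y_n(\tau)|\,d\tau\le\delta_0.
\end{equation}
Moreover, $X$ converges in $\cF^{1,1}$ to a uniformly stretched circle at the rate $e^{-\nu t}$.

\textup{(b)} There is $\varepsilon_0>0$, independent of $A$, with the following property. Let $X_0\in\cO\cap\cF^{2,1}$ be any parametrization of a curve $\{c_0+R_0(1+\eta_0(\theta))e^{i\theta}\}$, where $R_0>0$, $\eta_0$ is real and has no Fourier modes $0,\pm1$, and
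\[
\|\eta_0\|_{B^{3/2}_{2,1}}\le\varepsilon_0.
\]
There is a unique global strong solution, and it converges exponentially in $\cF^{1,1}$ to a uniformly stretched circle.
\end{thm}

In (b), the vanishing of three modes fixes the center and the radius. No bound is placed on $\|X_0\|_2$ or on $\max|\partial_sX_0|/\min|\partial_sX_0|$.

\begin{thm}[Local theory]\label{local}
Let $A\in[-1,1]$. Every $X_0\in\cO$ generates a unique strong solution on some interval $[0,T]$. The time $T$ can be taken constant near $X_0$, and the solution depends analytically on the datum. It is real analytic in $(s,t)$ for $t>0$. If $X_0\in\cF^{2,1}$, then $X\in C([0,T];\cF^{2,1})$.
\end{thm}

\begin{thm}[Cusps]\label{cusp}
For $A=1$ and for $A=-1$ there is a real analytic $X_0\in\cO$ whose solution breaks down at a finite time $T^*$. The map $X$ extends smoothly to $t=T^*$. As $t\uparrow T^*$, the stretching $|X_s(0,t)|$ is comparable to $T^*-t$, and the absolute curvature at $X(0,t)$ is comparable to $(T^*-t)^{-2}$.
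\end{thm}

\begin{remark}
Let the area be $\pi$, and let $\epsilon$ be the size of the deviation in the vector-valued norm of \cite{GMS}. Then $|a_0|\delta_0\le\epsilon$ and $|a_0|^2\ge1-\epsilon^2$. So part \textup{(a)} applies whenever $\epsilon\le1/41$. This is more than twenty times the threshold of \cite{GMS} for every $A$. By \eqref{balance}, the width of the strip of analyticity also grows linearly in time.
\end{remark}

\begin{remark}
Theorem \ref{cusp} disproves global regularity for general data when $A=\pm1$. For $|A|<1$ we do not settle this question. We have not computed $\varepsilon_0$. When $A=0$, the condition of \cite{TW} admits more shapes than \textup{(b)}.
\end{remark}

\subsection{Outline}
Section \ref{s2} writes \eqref{bie} in terms of one difference quotient, removes the modes responsible for the degeneration at $A=\pm1$, and linearizes. The linearized shape equation turns out to be independent of $A$ for every tension. Section \ref{s3} estimates the deviation, the shape and the stretching. Section \ref{s4} proves the three theorems.

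\section{Expansion around the circle}\label{s2}

\subsection{The Kernels}
Let $z\in\cO$ be a parametrization of $\Gamma$, not necessarily the material one. If $X(s)=z(\theta(s))$, then $X_{ss}\,ds=(fz')'\,d\theta$, where $f=d\theta/ds>0$ is regarded as a function of $\theta$.

For a function $F$ on $\bS\times\bS$, put
\[
B(F,h)(\theta)=\frac1{2\pi}\int_\bS F(\theta,\theta_*)h(\theta_*)\,d\theta_*,\qquad |F|_\circ=\sup_l\sum_j|j||\hat F_{jl}|.
\]
Directly from the coefficients,
\begin{equation}\label{basic}
\begin{gathered}
\|B(F,h)\|_\cA\le\|F\|_\cA\sup_k|\hat h_k|,\qquad \|B(F,h)\|_1\le|F|_\circ\|h\|_\cA,\\
|F_1F_2|_\circ\le|F_1|_\circ\|F_2\|_\cA+\|F_1\|_\cA|F_2|_\circ.
\end{gathered}
\end{equation}
Hence the closure $\cW$ of the trigonometric polynomials in the norm $\|F\|_\cA+|F|_\circ$ is a Banach algebra. The difference quotient
\[
Q_z=\frac{z(\theta)-z(\theta_*)}{\zeta-\zeta_*}
\]
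has the $(j,l)$ coefficient $\hat z_{j+l+1}$ if $j,l\ge0$, the coefficient $-\hat z_{j+l+1}$ if $j,l\le-1$, and zero otherwise. Therefore $Q_z\in\cW$ and
\begin{equation}\label{Qbound}
\|Q_z\|_\cA=\|z\|_1,\qquad |Q_z|_\circ\le\|z\|_1.
\end{equation}

\begin{lemma}\label{log}
The set $\cO$ is open. For $z\in\cO$, the functions $L=\log Q_z$ and $P=Q_z/\bar Q_z$ belong to $\cW$ and, locally, depend real analytically on $z$.
\end{lemma}

\begin{proof}
The function $Q_z$ is symmetric and does not vanish. Its restriction $z'/(i\zeta)$ to the diagonal has winding number zero, so it has a continuous logarithm $L$. Monomials have polynomially growing norms in $\cW$. Thus the characters of $\cW$ are point evaluations, and the spectrum of an element is its range. If $\ell$ is a trigonometric polynomial uniformly close to $L$, the functional calculus gives $L=\ell+\log(Q_ze^{-\ell})\in\cW$. The remaining claims follow from $\log Q_{z+h}=L+\log(1+e^{-L}Q_h)$ and $P=e^{L-\bar L}$.
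\end{proof}

We have $\log|x|^2=\log|\zeta-\zeta_*|^2+L+\bar L$ and $x/\bar x=-\zeta\zeta_*P$. After an integration by parts in $K$, the layer potentials become
\begin{align}
U&=(\Lambda^{-1}+S)(fz')',\qquad Sh=-B(L+\bar L,h)-\zeta B(\zeta_*P,\bar h),\label{U}\\
Ku&=\hat u_0+iB(L-\bar L,u')-i\zeta B(\zeta_*P,\bar u').\label{K}
\end{align}
By its definition, $K$ is the identity on the rigid motions $\mathbb C+i\mathbb Rz$. The flux of $u$ through $\Gamma$ is $2\pi\varphi(u)$, where
\[
\varphi(u)=\Re\sum_kk\,\hat u_k\overline{\hat z_k}.
\]
Put $\cM=I+AK+\cN$. Here $\cN=0$ if $|A|<1$, $\cN u=\varphi(u)z$ if $A=1$, and $\cN$ is the real $L^2(\bS)$ projection onto the rigid motions if $A=-1$.

\begin{lemma}\label{inv}
For $z\in\cO$, the real linear operator $\cM$ is invertible on $\cF^{1,1}$. When $z=X\in\cF^{2,1}$, the velocity of the string is $\cM^{-1}U$. The norms of $S:\cA\to\cF^{1,1}$ and of $\cM-I:\cF^{1,1}\to\cF^{1,1}$, restricted to frequencies $|k|>M$, tend to zero as $M\to\infty$.
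\end{lemma}

\begin{proof}
The last claim follows from \eqref{basic} on approximating the kernels in $\cW$ by trigonometric polynomials. So $\cM-I$ is compact, and it suffices to show that $\cM$ is injective.

We use the standard properties of the Stokes double layer potential of a density $u\in H^{1/2}$ on a Lipschitz curve \cite{MW}. Its interior and exterior traces are $(Ku\pm u)/2$, its traction $\mathbf t$ is the same on both sides, and it decays at infinity together with its pressure. By Green's formula, its interior and exterior dissipations are $E_1=\langle\mathbf t,Ku+u\rangle/2$ and $E_2=-\langle\mathbf t,Ku-u\rangle/2$. Hence
\[
(1+A)E_1+(1-A)E_2=\langle\mathbf t,u+AKu\rangle.
\]
Suppose $\cM u=0$. If $A<1$, the right side vanishes, because $\mathbf t$ annihilates rigid motions. So $E_2=0$, the exterior flow vanishes, $\mathbf t=0$ and $Ku=u$. Then $E_1=0$, so $u$ is rigid, and $\cM u=0$ gives $u=0$.

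If $A=1$, the interior trace has zero flux, so $\varphi(u)=0$ and $Ku=-u$. The interior flow vanishes and $\mathbf t$ is a constant multiple of $n$. Thus $E_2=\langle\mathbf t,u\rangle=0$, and again $u=0$.

Finally, the trace of the finite energy solution of the Stokes problem satisfies \eqref{bie} and $\cN u=0$. By injectivity on $H^{1/2}$ it equals $\cM^{-1}U$.
\end{proof}

\subsection{Linearized System}\label{lin}
Let $z=\zeta+Y$ with $\hat Y_0=\hat Y_1=0$ and $\|Y\|_1<1$. Define
\[
\Pi h=h-\hat h_0-\hat h_1z,\qquad\text{so that}\qquad\|\Pi h\|_1\le\|h\|_1.
\]
Modulo rigid motions, the velocity is $v+\beta z$ with $v=\Pi u$ and $\beta\in\mathbb R$. The flux condition determines $\beta$, and \eqref{bie} gives
\begin{equation}\label{proj}
v+A\,\Pi K(v+\beta z)=\Pi U,\qquad \beta=-\frac{\varphi(v)}{\varphi(z)},\qquad \hat v_0=\hat v_1=0.
\end{equation}
On the unit circle $K$ reduces to $K_0u=\hat u_0-\overline{\hat u_1}\,\zeta$, and the left side of \eqref{proj} is just $v$, for every $A$. This is the source of the uniformity in $A$.

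Take $f=1$. Write $q=Q_Y$, $L=q+L_2$ and $P=1+q-\bar q+P_2$. The coefficients of $q$ give
\[
B(q+\bar q,\zeta)+\zeta B(q-\bar q,1)=\sum_n\operatorname{sgn}(n)\hat Y_n\zeta^n.
\]
Let $D$ be the Fourier multiplier $|n-1|$. Inserting $z''=-\zeta+Y''$ in \eqref{U}, we find $U=-DY+\mathcal R$, where
\begin{equation}\label{R}
\mathcal R=-B(L+\bar L,Y'')-\zeta B\big(\zeta_*(P-1),\overline{Y''}\big)+B(L_2+\bar L_2,\zeta)+\zeta B(P_2,1).
\end{equation}

\subsection{Linearized Equation for the Shape}\label{linshape}
Now let
\begin{equation}\label{polar}
z=(1+\eta)\zeta,\qquad \eta\text{ real and smooth},\qquad \hat\eta_0=\hat\eta_{\pm1}=0,
\end{equation}
with $\|\eta\|_1$ small. Then $Y=\eta\zeta$ is normalized as above. Given $f$, let $u=v+\beta z$ solve \eqref{proj}, and define
\begin{equation}\label{V}
V[f]=\frac{\Im(\bar{\tilde u}z')}{1+\eta}=\Re(\bar\zeta\tilde u)-\frac{\eta'}{1+\eta}\Im(\bar\zeta\tilde u),\qquad \tilde u=u-a-bz.
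\end{equation}
Here $a\in\mathbb C$ and $b\in\mathbb R$ are chosen so that $V[f]$ has no modes $0,\pm1$. This real $3\times3$ system is invertible at $\eta=0$, hence for small $\eta$.

Suppose a solution has the form $X=c(t)+R(t)z(\theta(s,t),t)$ with $z$ as in \eqref{polar}. Comparing normal velocities gives
\begin{equation}\label{shapeeq}
\eta_t=V[f]-\gamma(t)\eta',\qquad f=\theta_s,
\end{equation}
where $\gamma$ is the angular velocity of the discarded rigid motion.

The map $f\mapsto V[f]$ is linear, so we study a tension concentrated at one point. An integration by parts gives $U=\frac1{2\pi}\int f(y)U_y\,dy$, where
\begin{equation}\label{Uy}
U_y(\theta)=-2\pv\,\Re\Big(\frac{z'(y)^2}{x^2}\Big)x,\qquad x=z(\theta)-z(y).
\end{equation}
Let $u_y$ and $V_y$ be the corresponding solution and shape velocity. They are constructed, and expanded in powers of $\eta$, in Lemma \ref{expand} below. By rotation it suffices to take $y=0$. Put
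\[
\omega=\zeta-1,\qquad g=\frac{\eta-\eta(0)}{\omega}.
\]
Then $\hat\eta_k=\hat g_{k-1}-\hat g_k$ for $k\ne0$. Also $\hat g_k=\sum_{n>k}\hat\eta_n$ and $\hat g_{-k-1}=-\overline{\hat g_k}$ for $k\ge0$.

\begin{lemma}\label{linear}
We have $V_0=0$ at $\eta=0$. For every $A$, the part $V^{(1)}$ of $V_0$ that is linear in $\eta$ satisfies
\[
\widehat{V^{(1)}}_k=-k(\hat g_{k-1}+\hat g_k),\qquad |k|\ge2.
\]
\end{lemma}

\begin{proof}
At $\eta=0$ we have $U_0=-1-i\zeta\cot(\theta/2)$, whose modes $0$ and $1$ vanish. So there $u_0=U_0$, $Ku_0=0$, $\tilde u=U_0+1$ and $V_0=0$. In general, \eqref{proj} gives
\[
\tilde u=U_0+1-AKu_0+a'+b'z,
\]
with complex numbers $a',b'$ that vanish at $\eta=0$. To first order, these numbers and the range of $K_0$ affect only the modes $0,\pm1$ of $V_0$. We compute modulo those modes.

Put $\tau=\theta_*-\theta$. The linear part of $\Im L$ is
\[
\phi=\tfrac12\big(\eta(\theta)-\eta(\theta_*)\big)\cot(\tau/2).
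\]
By \eqref{K}, the linear part of $K$ is $K^{(1)}u=-2B(\phi,u')+2\zeta B(\zeta_*\phi,\bar u')$. It annihilates constants. For any real distribution $m$, an integration by parts gives
\[
\Re\big(\bar\zeta K^{(1)}(i\zeta m)\big)=-2B(\phi+\sin\tau\,\partial_*\phi,\,m)=B\big(\eta'(\theta_*)(1+\cos\tau),\,m\big).
\]
The right side has only the modes $0,\pm1$. Taking $m=-\cot(\theta/2)$, we see that $Ku_0$ does not contribute.

For the other term, \eqref{Uy} gives the exact formula
\begin{equation}\label{normal}
\Im\big(\overline{(U_0+1)}\,z'\big)=\partial\Big[(1+\eta)\sin\theta-|z'(0)|^2\sin\big(\theta+2\Im L(\theta,0)-2\Im L(0,0)\big)\Big].
\end{equation}
Its linear part, modulo the modes $\pm1$, is
\[
\partial\big[\eta\sin\theta-2\phi(\theta,0)\cos\theta\big]\equiv\partial\big[(\eta-\eta(0))\cot(\theta/2)\big]=\partial\big[i(\zeta+1)g\big].\qedhere
\]
\end{proof}

\section{A priori estimates}\label{s3}

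\subsection{Estimates on the Deviation}

\begin{prop}\label{wiener}
Let $z=\zeta+Y\in\cF^{2,1}$ be as in Section \ref{lin}, let $f=1$, and let $\delta=\|Y\|_1\le1/40$. For all $A\in[-1,1]$, the solution of \eqref{proj} satisfies
\[
\|v+DY\|_1\le33\,\delta\,\|DY\|_1.
\]
The same holds if all $n$-th coefficients are weighted by $m(n-1)$, in the hypothesis and in the conclusion, where $m(k)=e^{\sigma\min(|k|,M)}$ and $\sigma,M\ge0$.
\end{prop}

\begin{proof}
Put $\chi=(1-\delta)^{-1}$ and $\Delta=\|DY\|_1$. Then $\delta\le\Delta$ and $\|Y''\|_\cA\le2\Delta$. By \eqref{basic} and \eqref{Qbound}, a product of $n$ factors $q$ or $\bar q$ has $\|\cdot\|_\cA\le\delta^n$ and $|\cdot|_\circ\le n\delta^n$. Summing the series of $L=\log(1+q)$ and $P-1=(q-\bar q)/(1+\bar q)$ gives
\begin{gather*}
|L|_\circ\le\delta\chi,\qquad \|P-1\|_\cA\le2\delta\chi,\qquad |P-1|_\circ\le2\delta\chi^2,\\
|L_2|_\circ\le\delta^2\chi,\qquad \|P_2\|_\cA\le2\delta^2\chi,\qquad |P_2|_\circ\le4\delta^2\chi^2.
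\end{gather*}
Let $\kappa=4\delta\chi+2\delta\chi^2=(6\delta-4\delta^2)\chi^2$. Since $\|\zeta h\|_1\le\|h\|_1+\|h\|_\cA$, formulas \eqref{R} and \eqref{K} yield
\[
\|\mathcal R\|_1\le2\kappa\Delta+8\delta^2\chi^2\le20\delta\chi^2\Delta,\qquad \|(K-K_0)u\|_1\le\kappa\|u\|_1.
\]
Next, $|\varphi(v)|\le\delta\|v\|_1$ and $\varphi(z)\ge1-\delta^2$. So $|\beta|\le\delta\|v\|_1/(1-\delta^2)$ and $\|v+\beta z\|_1\le\chi\|v\|_1$. As $\Pi K_0(v+\beta z)=\beta Y$, we obtain
\begin{equation}\label{small}
\|\Pi K(v+\beta z)\|_1\le(\kappa\chi+\delta^2\chi)\|v\|_1\le6\delta\chi^3\|v\|_1.
\end{equation}
Therefore
\[
\|v+DY\|_1\le20\delta\chi^2\Delta+6\delta\chi^3\big(\Delta+\|v+DY\|_1\big).
\]
The quotient $(20\chi^2+6\chi^3)/(1-6\delta\chi^3)$ increases with $\delta$ and is less than $32.9$ at $\delta=1/40$. This proves the estimate.

For the weighted version, give $\hat F_{jl}$ the weight $m(j+l)$. The function $m$ is even and submultiplicative, with $m\ge m(0)=1$. So \eqref{Qbound}, the product estimates, and the bounds for $B(F,h)$ and $\zeta B(\zeta_*F,\bar h)$ hold with the same constants, and the proof is unchanged.
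\end{proof}

\subsection{Estimates on the Shape}
Call an even positive sequence $(w_k)$ \emph{admissible} if $w_0=w_1\in[\frac12,1]$ and, for $k\ge1$,
\[
w_k/k\text{ is nondecreasing},\qquad w_k/k^7\text{ is nonincreasing},\qquad \sum_{k\ge1}k^2/w_k^2\le4.
\]
Put $\langle h_1,h_2\rangle_w=\Re\sum_kw_k^2(\hat h_1)_k\overline{(\hat h_2)_k}$, with norm $\|\cdot\|_w$. Then $\|h\|_1\le3\|h\|_w$. We will often use $w_{2k}\lesssim w_k$ and $|w_{k+1}-w_k|\lesssim w_k/(1+|k|)$.

\begin{prop}\label{shape}
There are universal constants $\delta_*,c_*>0$ with the following property. Let $A\in[-1,1]$, let $w$ be admissible, and let $\eta$ satisfy \eqref{polar} and $\|\eta\|_1\le\delta_*$. Then for every smooth $f\ge0$,
\[
\langle V[f],\eta\rangle_w\le-c_*\hat f_0\|\eta\|_w^2.
\]
\end{prop}

The tension may vanish or concentrate anywhere. So each point tension must absorb its own nonlinear terms. Its dissipation will be $d^2$, where
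\[
d=\|g\|_w,\qquad \delta=\|\eta\|_1\lesssim\|\eta\|_w\lesssim d.
\]

\begin{lemma}\label{expand}
If $\delta$ is small, then \eqref{proj} with $U=U_0$ has a solution with $u_0-U_0$ smooth, and
\[
V_0=V^{(1)}+hg'+r.
\]
Here $h$ and $r$ are smooth, $\bar\omega h$ is real, and
\begin{equation}\label{hr}
\|h\|_\cA+\|\omega h'\|_\cA\lesssim\delta,\qquad \|h\|_w\lesssim d,\qquad \|\omega r\|_w\lesssim\delta d.
\end{equation}
\end{lemma}

\begin{proof}
Fix a parameter $0<\lambda\lesssim1$, and measure $\eta$ in the norm $\|\eta\|_1+\lambda\|g\|_w$. We expand all quantities in power series of $\eta$, with bounds independent of $\lambda$, $w$ and $A$. At the end we take $\lambda=\delta/d$, so that this norm equals $2\delta$. By an algebra we mean a Banach algebra up to a universal constant in the product estimate.

\emph{Step 1: functions of one variable.} The norm
\[
\|v\|_\cB=\|v\|_\cA+\|\omega v'\|_\cA+\lambda\|v\|_w
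\]
defines an algebra $\cB$, stable under conjugation, in which $\zeta$ has bounded norm. Since $\|g\|_\cA\le\delta$ and $\omega g'=\eta'-i\zeta g$, we have $\|g\|_\cB+\|\eta\|_\cB\lesssim\delta+\lambda d$.

Let $\cV$ be the space of distributions $u=\pv(v/\omega)$ with $v\in\cB$, normed by $\|v\|_\cB$. It is a $\cB$-module that contains $\cB$ and is stable under conjugation. Write $\|\cdot\|_{BV}$ for the supremum plus the total variation of the sequence of Fourier coefficients. The coefficients of $\pv(1/\omega)$ are $-\frac12$ for $k\ge0$ and $\frac12$ for $k<0$. Also $\omega u'=v'-i\zeta u$. Hence
\begin{equation}\label{BV}
\|u\|_{BV}+\|\omega u'\|_{BV}+\|\omega^2u'\|_\cA\lesssim\|u\|_\cV.
\end{equation}
With $Q_0=Q_z(\cdot,0)=1+\eta+g$, formula \eqref{Uy} reads
\[
\omega U_0=\frac{Q_0(0)^2}{Q_0}+\zeta^2\,\overline{Q_0(0)}^2\,\frac{Q_0}{\bar Q_0^2}.
\]
So $U_0$ is a power series in $\eta$ with values in $\cV$.

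\emph{Step 2: kernels.} Define
\[
N(F)=\sup_l\Big(\sum_jw_j^2\Big|\sum_{m\ge l}\hat F_{jm}\Big|^2\Big)^{1/2}.
\]
We have $N(\bar F)\le2N(F)$ and
\begin{equation}\label{N}
\|B(F,u)\|_w\lesssim N(F)\|u\|_{BV},\qquad N(F_1F_2)\lesssim N(F_1)\|F_2\|_\cA+\|F_1\|_\cA N(F_2).
\end{equation}
The first inequality is summation by parts. For the second, let $(j_1,m_1)$ and $(j_2,m_2)$ be the frequencies of the factors. Where $|j_1|\ge|j_2|$, fix $(j_2,m_2)$, sum over $m_1\ge l-m_2$, and use $w_{j_1+j_2}\lesssim w_{j_1}$ and Minkowski's inequality. The other region is symmetric.

Put $\xi=\zeta-\zeta_*$. Let $\cG$ be the completion of the smooth kernels in the norm
\[
\|F\|_\cW+\|\xi\partial F\|_\cA+\|\xi\partial_*F\|_\cA+\|\xi^2\partial\partial_*F\|_\cA+\lambda N(F)+\lambda N(\xi\partial_*F).
\]
By \eqref{basic}, \eqref{N} and the Leibniz rule, $\cG$ is an algebra. It is stable under conjugation, and $\zeta,\zeta_*$ have bounded norms. We claim that $q=Q_Y$, with $Y=\eta\zeta$, satisfies
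\begin{equation}\label{qG}
\|q\|_\cG\lesssim\delta+\lambda d.
\end{equation}
Differentiating $\xi q=Y(\theta)-Y(\theta_*)$ gives
\[
\xi\partial q=Y'(\theta)-i\zeta q,\qquad \xi\partial_*q=i\zeta_*q-Y'(\theta_*),\qquad \xi^2\partial\partial_*q=i\zeta_*\xi\partial q-i\zeta\xi\partial_*q.
\]
Together with \eqref{Qbound}, this bounds the first four terms of the norm by $C\delta$. The nonzero coefficients of $q$ are $\pm\hat\eta_{j+m}$, with $j,m$ both nonnegative or both negative. So each sum $\sum_{m\ge l}\hat q_{jm}$ telescopes to at most two coefficients of $g$. Their indices are translates of $j$ that are, up to one unit, at least as far from zero as $j$. Since $w_k$ increases with $|k|$, we get $N(q)\lesssim d$. Finally $N(Y'(\theta_*))\lesssim\delta$, and \eqref{qG} follows.

\emph{Step 3: the double layer.} Write $\omega(\theta)=\xi+\omega(\theta_*)$ and integrate by parts:
\begin{align*}
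\omega B(F,u')&=-B\big(\partial_*(\xi F),u\big)+B(F,\omega u'),\\
\omega^2\partial B(F,u')&=-B\big(\partial_*(\xi^2\partial F),u\big)+2B(\xi\partial F,\omega u')+B(\partial F,\omega^2u').
\end{align*}
Estimate the first line in $\cA$ and in $\|\cdot\|_w$, and the second in $\cA$, by \eqref{basic}, \eqref{BV} and \eqref{N}. This gives
\[
\|B(F,u')\|_\cV\lesssim\|F\|_\cG\|u\|_\cV.
\]
By \eqref{K} and \eqref{qG}, $K$ is a power series in $\eta$ with values in the bounded operators on $\cV$. The same is true of $\Pi$ and of $v\mapsto\beta z$, by \eqref{BV}. At $\eta=0$ the left side of \eqref{proj} is $v$. A Neumann series therefore solves \eqref{proj}, and $u_0$ is a power series with values in $\cV$. Since $K$ has a smooth kernel, $u_0-U_0$ is smooth.

\emph{Step 4: the shape velocity.} The numbers $a,b$ in \eqref{V} are power series as well, because $u_0$ has bounded coefficients and $\eta'/(1+\eta)\in\cA$. Substituting $\eta'=\omega g'+i\zeta g$ gives $V_0=h_1g'+r_1$, where
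\[
h_1=-\frac{\omega\Im(\bar\zeta\tilde u)}{1+\eta}\in\cB,\qquad r_1=\Re(\bar\zeta\tilde u)-\frac{i\zeta g\Im(\bar\zeta\tilde u)}{1+\eta}\in\cV.
\]
Let $h$ be $h_1$ minus its value at $\eta=0$. Let $r$ be $r_1$ minus its constant and linear terms. With $\lambda=\delta/d$ we obtain $\|h\|_\cB\lesssim\delta$ and $\|r\|_\cV\lesssim\delta^2$, which imply \eqref{hr}. Clearly $\bar\omega h$ is real. The function $h$ is smooth, $V_0$ is smooth by \eqref{normal}, and $V^{(1)}$ is smooth by Lemma \ref{linear}. Hence $r$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shape}]
The average $\frac1{2\pi}\int f(y)u_y\,dy$ is smooth and solves \eqref{proj}. By \eqref{small} it is the unique solution. Hence $V[f]=\frac1{2\pi}\int f(y)V_y\,dy$. Rotations preserve $\|\eta\|_1$ and $\|\eta\|_w$, so it suffices to prove $\langle V_0,\eta\rangle_w\le-cd^2$.

\emph{Linear term.} By Lemma \ref{linear} and summation by parts,
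\[
\langle V^{(1)},\eta\rangle_w=-2\sum_{k\ge2}kw_k^2\big(|\hat g_{k-1}|^2-|\hat g_k|^2\big)\le-2\sum_{k\ge1}w_k^2|\hat g_k|^2\le-2cd^2.
\]
The last step uses $\hat g_0=\hat g_1$ and $\hat g_{-k-1}=-\overline{\hat g_k}$. It remains to bound the other two terms by $C\delta d^2$.

Put $\tilde w_k=w_k/\max(|k|,1)$, which is nondecreasing in $|k|$. Since $\eta=\eta(0)+\omega g$, shifting the index gives, for smooth $p$,
\begin{equation}\label{pair}
\langle p,\eta\rangle_w=\langle\bar\omega p,g\rangle_w+O(\|p\|_{\tilde w}\,d).
\end{equation}

\emph{The term $r$.} Each $\hat r_k$ is, up to sign, a tail sum of the coefficients of $\omega r$. Hardy's inequality gives $\|r\|_{\tilde w}\lesssim\|\omega r\|_w$. So \eqref{pair} and \eqref{hr} give $|\langle r,\eta\rangle_w|\lesssim\delta d^2$.

\emph{The term $hg'$.} Separating the cases in which $h$ or $g$ has the higher frequency gives
\[
\|hg'\|_{\tilde w}\lesssim\|h\|_\cA d+\|h\|_w\|g\|_\cA\lesssim\delta d.
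\]
By \eqref{pair}, we are left with $\langle\rho g',g\rangle_w$, where $\rho=\bar\omega h$ is real and $\|\rho'\|_\cA\lesssim\delta$. Let $W$ be the multiplier $w_k$. An integration by parts bounds $|\Re\int\rho\,(Wg)'\,\overline{Wg}|$ by $C\delta d^2$. So we need only $\|[W,\rho]g'\|_{L^2}\lesssim\delta d$. The coefficients of this commutator are
\[
i\sum_l(w_k-w_l)\,\hat\rho_{k-l}\,l\hat g_l.
\]
If $|k|\le2|l|$, then $|w_k-w_l||l|\lesssim|k-l|w_l$. If $|k|>2|l|$, then $w_l|l|\le|k-l|w_l$. By Young's inequality these contributions are at most $C\|\rho'\|_\cA d$. What remains is
\[
w_k\sum_{|l|<|k|/2}(\hat h_{k-l+1}-\hat h_{k-l})\,l\hat g_l.
\]
Sum by parts in $l$. The sequence $l\hat g_l$ is bounded by $\delta$, and its total variation is $\|\omega g'\|_\cA\lesssim\delta$. In this range $w_k\lesssim w_{k-l}$. In the two boundary terms, each coefficient of $h$ occurs for boundedly many $k$. So the $\ell^2$ norm is at most $C\delta\|h\|_w\lesssim\delta d$.

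Thus $\langle V_0,\eta\rangle_w\le(-2c+C\delta)d^2$, and we choose $\delta_*$ small.
\end{proof}

\subsection{Estimates on the Stretching}
We now use Hooke's law, through a maximum principle in the spirit of \cite{Tong,TW}. No smallness is needed.

\begin{prop}\label{stretch}
Let $X$ be a smooth solution on $[t_0,T^*)$, with $T^*\le\infty$. Suppose that the mean zero, constant speed parametrizations $z$ of the translates of $\Gamma(t)$ are bounded in $C^6$, with $|z|_*$ bounded below. Then $X_{ss}$ is bounded and $|X|_*$ is bounded below on $[t_0,T^*)$.
\end{prop}

\begin{proof}
Constants here may depend on $A$ and on the solution, but not on $t$. The curves $z$ form a precompact subset of $\cO$, so the operators $\cM^{-1}$ are uniformly bounded on $\cF^{1,1}$. The kernels $L$ and $P$ are bounded in $C^5$, so $K$, $S\partial$ and $\cM-I$ are bounded from $L^2$ to $C^2$.

Up to a rigid motion, which does not affect the stretching, $u=U-\cM^{-1}(\cM-I)U$. Hence $\|u\|_{L^2}\lesssim\|f\|_{L^2}$. Then \eqref{bie} and \eqref{U} give $\|u+\cH(fz')\|_{C^2}\lesssim\|f\|_{L^2}$. We have
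\[
\bar z'\,\partial\cH(fz')=|z'|^2\Lambda f+\bar z'z''\,\cH f+\bar z'\big([\cH,z']f'+[\cH,z'']f\big).
\]
Here $\Re(\bar z'z'')=0$, and the commutator terms are bounded in $C^1$ by $C\|f\|_{L^2}$. Therefore
\[
\partial_t\log|X_s|=\frac{\Re(\bar z'u')}{|z'|^2}=-\Lambda f+E,\qquad \|E\|_{C^1}\lesssim\|f\|_{L^2}.
\]
Since $|X_s|=|z'|f$, the function $p=\partial_s\log|X_s|$ equals $f'$. At fixed $s$ it satisfies
\[
\partial_tp=f\,(-\Lambda f'+E').
\]
By \eqref{energy}, $\int f\,d\theta=|z'|^{-2}\int|X_s|^2ds$ is bounded. With $M(t)=\max|p|$, it follows that $\|f\|_{L^2}^2\lesssim\max f\lesssim1+M$. At a point where $f'=M$,
\[
\Lambda f'=\frac1{4\pi}\pv\int_\bS\frac{M-f'(\theta_*)}{\sin^2((\theta-\theta_*)/2)}\,d\theta_*\ge\frac M2,
\]
because $f'$ has mean zero. The same argument applies where $f'=-M$. So at every maximum of $|p|$,
\[
\partial_t|p|\le f\big(-M/2+C(1+M)^{1/2}\big),
\]
which is negative for large $M$. Hence $M$ is bounded.

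Now $\partial_s\log f=p$ and $\int f\,ds=2\pi$, so $f$ is bounded above and below. Also $\theta_{ss}=fp$ is bounded. The conclusion follows from $X=\mathrm{const}+z(\theta(s))$.
\end{proof}

\section{Proofs of the main theorems}\label{s4}

\subsection{Local Existence and Uniqueness}

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{U} and Lemma \ref{inv}, the equation is
\[
X_t+\Lambda X=\mathcal C(X)X_{ss},\qquad \mathcal C(X)=\cM^{-1}\big(S-(\cM-I)\Lambda^{-1}\big).
\]
Fix $X^*\in\cO$. By Lemmas \ref{log} and \ref{inv}, $\mathcal C$ is analytic near $X^*$, with values in the bounded operators $\cA\to\cF^{1,1}$. Moreover, for every $\epsilon>0$,
\[
\|\mathcal C(X^*)h''\|_{\cF^{1,1}}\le\epsilon\|h\|_2+C_\epsilon\|h\|_1.
\]
Let $\mathcal E_T=C([0,T];\cF^{1,1})\cap L^1(0,T;\cF^{2,1})$ with $T\le1$. Estimating each coefficient shows that the Duhamel operator of $\partial_t+\Lambda$ maps $L^1(0,T;\cF^{1,1})$ to $\mathcal E_T$, uniformly in $T$. The function $\tilde X=e^{-t\Lambda}X^*$ satisfies
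\[
\sup_{t\le T}\|\tilde X-X^*\|_1+\int_0^T\|\tilde X\|_2\,dt\to0\qquad\text{as }T\to0.
\]
Consider the map
\[
\mathcal T(X)=e^{-t\Lambda}X_0+\int_0^te^{-(t-\tau)\Lambda}\,\mathcal C(X)X_{ss}\,d\tau
\]
on the ball of radius $r$ about $\tilde X$ in $\mathcal E_T$. As $T\to0$,
\[
\|D\mathcal T\|\le C(\epsilon+r)+C_\epsilon T+o(1),\qquad \|\mathcal T(\tilde X)-\tilde X\|\le C\|X_0-X^*\|_{\cF^{1,1}}+o(1).
\]
Choose $\epsilon$ and $r$ small, and then $T$ small. For $X_0$ near $X^*$, the map $\mathcal T$ is a contraction of the ball. Its fixed point is analytic in $X_0$ by the implicit function theorem. Every strong solution starting at $X^*$ lies in the ball for a short time, which gives uniqueness.

For the regularity we use Angenent's parameter trick \cite{Ang}. The function $X(s+\alpha t,\sigma t)$ solves $X_t=\alpha X_s+\sigma u$. For $(\alpha,\sigma)$ near $(0,1)$, the same contraction solves this equation, analytically in $(\alpha,\sigma)$. Evaluation at a point with $t>0$ shows that $X$ is analytic in $(s,t)$.

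If $X_0\in\cF^{2,1}$, then $\alpha\mapsto X_0(\cdot+\alpha)$ is $C^1$ in $\cF^{1,1}$. So $\alpha\mapsto X(\cdot+\alpha,\cdot)$ is $C^1$ in $\mathcal E_T$, and $X_s\in\mathcal E_T$.
\end{proof}

In particular, a solution continues past a finite time $T^*$ if $X(t)-\hat X_0(t)$ has a limit point in $\cO$ as $t\uparrow T^*$. Here $\hat X_0(t)$ is the mean of $X(t)$.

\subsection{Global Existence}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Put $z=e^{is}+Y$, and let $u$ be its velocity. The velocity of $X=c+az$ is $au$. Hence
\[
\dot c=a\hat u_0,\qquad \dot a=a\hat u_1,\qquad Y_t=\Pi u=v.
\]
Let $\delta_m$ and $\Delta_m$ be $\|Y\|_1$ and $\|DY\|_1$ with the weight of Proposition \ref{wiener}, where $\sigma=\nu t$. Integrate the equation of each coefficient. As long as $\delta_m\le1/40$, we obtain
\[
\delta_m(t)+\int_0^t(1-33\delta_m-\nu)\Delta_m\,d\tau\le\delta_0.
\]
By continuity, $\delta_m\le\delta_0$ throughout the interval of existence. The number $|a|$ stays between positive constants because the area is conserved. Letting $M\to\infty$ gives \eqref{balance}.

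The formula $U=-DY+\mathcal R$ and Proposition \ref{wiener} bound $U$ and $v+\beta z$ in $\cF^{1,1}$ by $C\|DY\|_1$. The rigid part $r=u-v-\beta z$ satisfies
\[
(1+A)r+\cN r=U-\cM(v+\beta z).
\]
So $\|u\|_{\cF^{1,1}}\le C_A\|DY\|_1$, and \eqref{balance} gives $\int e^{\nu t}\|X_t\|_{\cF^{1,1}}dt<\infty$. Thus $X$ converges at the end of its interval of existence. The limit lies in $\cO$, since $|Q_z|\ge1-\delta_0$. The solution is therefore global and converges at the rate $e^{-\nu t}$. By \eqref{balance}, the limit has $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We adapt a weight to the datum, as in the method of frequency envelopes \cite{Tao}. Let $\varepsilon_0\alpha_i$ be the $i$-th dyadic term of $\|\eta_0\|_{B^{3/2}_{2,1}}$, so that $\sum\alpha_i\le1$. For $k\ge1$ set
\[
\ell_k=\frac1k+\sum_i\alpha_i\min\Big(\frac k{2^i},\frac{2^i}k\Big),\qquad w_k^2=\frac{k^3}{\ell_k}.
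\]
Then $k\ell_k$ is nondecreasing, $\ell_k/k$ is nonincreasing, $1\le\ell_1\le2$, and $\sum\ell_k/k\le4$. So $w$ is admissible, and $w_k\le k^2$. Since $\ell_k\ge\alpha_i/2$ on the $i$-th block, $\|\eta_0\|_w\le4\varepsilon_0$. Take $\varepsilon_0=\delta_*/24$.

Let $[0,T^*)$ be the maximal interval of existence. The solution is continuous in $C^2$ and smooth for $t>0$. While $\|\eta\|_1<\delta_*$, the implicit function theorem provides a center $c(t)$ and a radius $R(t)$ for which the normalization \eqref{polar} holds. The function $\eta$ is then continuous in $H^2$ and solves \eqref{shapeeq} for $t>0$. Since $\langle\eta',\eta\rangle_w=0$, Proposition \ref{shape} shows that $\|\eta\|_w$ does not increase. Hence $\|\eta\|_1\le12\varepsilon_0=\delta_*/2$, and this persists on all of $[0,T^*)$.

Fix $t_0\in(0,T^*)$ and apply Proposition \ref{shape} again, with $w_k=|k|^7$. It shows that $\eta$ is bounded in $H^7$ on $[t_0,T^*)$. Conservation of area keeps $R$ between positive constants, so Proposition \ref{stretch} applies. Bounded sets of $C^2$ are precompact in $\cF^{1,1}$. Thus the orbit, modulo translations, is precompact in $\cO$, and $T^*=\infty$.

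By \eqref{energy}, the dissipation tends to zero along some sequence $t_n\to\infty$. After translating and passing to a subsequence, $X(t_n)\to X_\infty\in\cO\cap W^{2,\infty}$ in $\cF^{1,1}$. For every divergence free $\psi\in C_c^\infty(\mathbb R^2)$,
\[
k_0\int_\bS X_{ss}\cdot\psi(X)\,ds=\int_{\mathbb R^2}2\mu\,\mathbb Du:\mathbb D\psi.
\]
The right side tends to zero along the sequence. So the elastic force of $X_\infty$ is the gradient of a pressure that is constant on each side of the curve. This means $X_\infty''=i\varkappa X_\infty'$ for a real constant $\varkappa$. The curve is simple and counterclockwise, so $\varkappa=1$ and $X_\infty$ is a uniformly stretched circle. Part (a) applies from time $t_n$ for large $n$, and gives exponential convergence.
\end{proof}

\subsection{Singularities at the Endpoints}
Let $\varsigma=-A=\pm1$, and let $\mu$ be the nonzero viscosity, so that $k_0=2\mu$. Let $z(\zeta,t)$ be a conformal map onto the viscous phase, smooth in time and up to the boundary. It is defined on $|\zeta|<1$ if $\varsigma=1$. If $\varsigma=-1$, it is defined on $|\zeta|>1$, with $z\sim a(t)\zeta$ at infinity and $a>0$.

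Let $f>0$ be a smooth solution of the tangential Peskin problem of \cite{Tong},
\begin{equation}\label{tang}
f_t=\cH f\,f'-f\Lambda f,\qquad \int_\bS\frac{d\theta}f=2\pi.
\end{equation}
This equation is the compatibility condition for $\theta_s=f(\theta,t)$, $\theta_t=-\cH f(\theta,t)$. Let $\theta(s,t)$ solve this system with $\theta(0,0)=0$. Put
\[
I=f+i\varsigma\cH f=\sum_{j\ge0}I_j\zeta^{\varsigma j},\qquad C_k=\frac1{2\pi i}\oint_{|\zeta|=1}\zeta^{\varsigma k}\,\bar z\,dz.
\]
The next lemma shows that at the endpoints the stretching decouples from the shape. For circular strings and $A=0$, such a reduction was found in \cite{TW}.

\begin{lemma}\label{moments}
Suppose that $C_0$ is constant and
\begin{equation}\label{mom}
\dot C_k=-k\sum_{j\ge0}I_jC_{k+j}
\end{equation}
for all $k\ge1$ if $\varsigma=1$, and for all $k\ge2$ if $\varsigma=-1$. Then $X(s,t)=z(e^{i\theta(s,t)},t)$ solves \eqref{pde}, up to a time dependent rigid motion.
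\end{lemma}

\begin{proof}
We use the Goursat representation. If $\Phi$ and $\Psi$ are holomorphic, then
\[
u(x)=\tfrac12\big(\Phi(x)-x\overline{\Phi'(x)}-\overline{\Psi(x)}\big)
\]
is a Stokes flow, whose traction on $\Gamma$ is given by $\Sigma n|X_s|=-i\mu\,\partial_s(\Phi+X\overline{\Phi'}+\bar\Psi)$.

Let $\mathcal D=\partial_t+i\varsigma\partial_s$. Then $\mathcal De^{i\theta}=-\varsigma Ie^{i\theta}$. On $\Gamma$ define
\[
\Phi=\mathcal DX=z_t-\varsigma I\zeta z_\zeta,\qquad \Psi=-X_s^{-1}\mathcal D(\bar XX_s).
\]
The function $\Phi$ extends holomorphically to the viscous phase. If $\varsigma=-1$, it equals $(\dot a/a+I_0)x+O(1)$ at infinity, and the coefficient is real. Differentiating $2\pi iC_k=\int e^{i\varsigma k\theta}\bar XX_s\,ds$ gives
\[
-\frac1{2\pi i}\oint\zeta^{\varsigma k}\,\Psi\,z_\zeta\,d\zeta=\dot C_k+k\sum_{j\ge0}I_jC_{k+j}.
\]
By hypothesis, $\Psi z_\zeta$ therefore extends holomorphically to the disc if $\varsigma=1$, and to a bounded holomorphic function on its exterior if $\varsigma=-1$. So does $\Psi$.

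On $\Gamma$ we have $\Psi=-\mathcal D\bar X-\bar X\Phi'$, that is, $X\overline{\Phi'}+\bar\Psi=-X_t+i\varsigma X_s$. Hence $u=X_t$ and $\Sigma n|X_s|=\varsigma k_0X_{ss}$. These are the interface conditions, with zero pressure in the inviscid phase. The area $\pi C_0$ is constant. For the bubble, $u$ has a limit at infinity, which a translation removes. For the drop, a rigid motion restores the normalization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cusp}]
We place the cusp at $t=0$ and solve backward in time. In \eqref{tang}, products of two modes of the same sign cancel. So, as observed in \cite{Tong}, even trigonometric polynomials of a given degree evolve by an analytic ODE, which is solvable for small $|t|$. For such $f$ the numbers $I_0=\hat f_0$ and $I_j=2\hat f_j$ are real, and $\theta(0,t)=0$. We take $z$ with real coefficients and put $J(t)=z_\zeta(1,t)$.

\emph{The drop.} Let $z=\sum_{n=1}^4a_n\zeta^n$. Then $C_k=\sum_nna_na_{n+k}$, which vanishes for $k\ge4$. At the point $(a_1,\dots,a_4)=(1,0,0,-\frac14)$, the conditions of Lemma \ref{moments} read
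\[
\dot a_1=\dot a_4,\qquad \dot a_2-\tfrac34\dot a_3=\tfrac14I_2,\qquad \dot a_3-\tfrac12\dot a_2=\tfrac12I_1,\qquad \dot a_4-\tfrac14\dot a_1=\tfrac34I_0.
\]
This system is nonsingular, so near that point the conditions form an analytic ODE. At the point itself,
\[
\dot a_1=\dot a_4=I_0,\qquad \dot a_2=\frac{3I_1+2I_2}5,\qquad \dot a_3=\frac{4I_1+I_2}5,
\]
and therefore
\begin{equation}\label{J1}
J=0,\qquad \dot J=5I_0+\frac{18I_1+7I_2}5.
\end{equation}

\emph{The bubble.} Let $z=a\zeta+b_1\zeta^{-1}+b_2\zeta^{-2}$. Then $C_0=a^2-b_1^2-2b_2^2$, $C_2=ab_1$, $C_3=ab_2$, and $C_k=0$ for $k\ge4$. At $(a,b_1,b_2)=(1,0,\frac12)$ the system is again nonsingular. It gives $\dot a=\dot b_2=-I_0$ and $\dot b_1=-I_1$. Since $J=a-b_1-2b_2$,
\begin{equation}\label{J2}
J=0,\qquad \dot J=I_0+I_1.
\end{equation}

\emph{The tension.} Let $\cos y=-2/3$. For the sum of equal point masses at $\pm y$, we have $I_1/I_0=-4/3$ and $I_2/I_0=-2/9$. With these values, \eqref{J1} gives $\dot J=-I_0/9$ and \eqref{J2} gives $\dot J=-I_0/3$. Let $f(\cdot,0)$ be a high Fej\'er mean of this measure plus a small positive constant, scaled so that $\int d\theta/f=2\pi$. Then $\dot J<0$ in both cases.

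\emph{Conclusion.} For a small $\epsilon>0$, prescribe at $t=0$
\[
(a_1,\dots,a_4)=\Big(1,-\epsilon,-\epsilon,-\frac{1-5\epsilon}4\Big),\qquad\text{respectively}\qquad (a,b_1,b_2)=\Big(1,\epsilon,\frac{1-\epsilon}2\Big).
\]
Then $J(0)=0$, and $\dot J(0)<0$ by continuity. For small $t<0$ the coefficients keep their signs, so
\[
0<J=a_1-\sum_{n\ge2}n|a_n|,\qquad\text{respectively}\qquad 0<J=a-|b_1|-2|b_2|.
\]
It follows that $|z(\zeta)-z(\zeta_*)|\ge J|\zeta-\zeta_*|$ on the closed domain of $z$. Thus $z$ is conformal and $X(t)\in\cO$. Lemma \ref{moments} gives a real analytic solution on some interval $[-T^*,0)$. The solution and the correcting rigid motion extend smoothly to $t=0$.

At $s=0$, the stretching is $|X_s|=f(0,t)J(t)$, which is comparable to $|t|$. The curvature there is $J^{-1}+z_{\zeta\zeta}(1,t)J^{-2}$, and the signs of the coefficients show that $z_{\zeta\zeta}(1,0)\ne0$. A shift of time by $T^*$ completes the proof.
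\end{proof}

\end{document}
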